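\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{deff}{Definition}[section]
\newtheorem{theorem}[deff]{Theorem}
\newtheorem{corollary}[deff]{Corollary}
\newtheorem{proposition}[deff]{Proposition}
\newtheorem{lemma}[deff]{Lemma}
\newtheorem{Claim}[deff]{Claim}
\newtheorem{problem}[deff]{Problem}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\fcal}{{\mathcal F}}
\newcommand{\kcal}{{\mathcal K}}
\newcommand{\ncal}{{\mathcal N}}
\newcommand{\ucal}{{\mathcal U}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Pseudocompact spaces $X \in \Delta$]{Pseudocompact spaces $X$ for which $C_p(X)$ is distinguished}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c akol and Leiderman showed that $C_p(X)$ is distinguished exactly when $X$ is a $\Delta$-space, and that \v{C}ech-complete $\Delta$-spaces are scattered.
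We prove in ZFC that if $X$ is a dense $G_\delta$-subspace of a pseudocompact space and $C_p(X)$ is distinguished, then the isolated points are dense in $X$.
This contains their theorem on \v{C}ech-complete spaces, and it shows that there is no crowded pseudocompact $\Delta$-space.
The result is accompanied by the following two:

1) Every crowded pseudocompact space, and every dense $G_\delta$-subspace of such a space, is $\omega$-resolvable.
This confirms a conjecture of Juh\'asz, van Mill, Soukup and Szentmikl\'ossy and answers a question of Comfort and Garc\'{\i}a-Ferreira.

2) The existence of a non-scattered pseudocompact space $X$ with distinguished $C_p(X)$ is equiconsistent with the existence of a measurable cardinal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A locally convex space is \emph{distinguished} if its strong dual is barrelled; the notion is due to J. Dieudonn\'e and L. Schwartz \cite{DS}.
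We study this property for the space $C_p(X)$ of continuous real-valued functions on $X$ with the pointwise topology.
Spaces are Tychonoff, except in Section \ref{resolvability}, where regular $T_1$-spaces are allowed.

\begin{deff}{\rm (\cite{Knight}, \cite{KL})}\label{def:Delta}
We call $X$ a $\Delta$-space, and write $X\in\Delta$, if whenever $D_0\supset D_1\supset\dots$ are subsets of $X$ with $\bigcap_n D_n=\emptyset$,
there are open sets $U_n\supset D_n$ with $\bigcap_n U_n=\emptyset$.
\end{deff}

The class $\Delta$ is hereditary. Our starting point is the following pair of results of J. K\c akol and A. Leiderman; for the first one see also \cite{FS}.
An \emph{open expansion} of a family $\{X_n:n\in\omega\}$ is a family $\{U_n:n\in\omega\}$ of open sets with $X_n\subset U_n$ for all $n$.

\begin{theorem}{\rm (\cite[Theorem 2.1]{KL})}\label{Theor:KL1}
The space $C_p(X)$ is distinguished if and only if $X\in\Delta$, if and only if every countable disjoint family of subsets of $X$ has a point-finite open expansion.
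\end{theorem}

\begin{theorem}{\rm (\cite[Theorem 3.4]{KL})}\label{Theor:KL2}
If $X$ is \v{C}ech-complete and $X\in\Delta$, then $X$ is scattered.
\end{theorem}

Several papers have examined how far the hypothesis of Theorem \ref{Theor:KL2} can be relaxed.
Countably compact $\Delta$-spaces are scattered \cite{KL2}, and even compact \cite{JMSS}.
The Baire property alone is not enough: by I. Juh\'asz, J. van Mill, L. Soukup and Z. Szentmikl\'ossy \cite{JMSS} and by J. B. Ivanyos and \'A. Sz\'ekely \cite{IS},
the existence of a crowded Baire $\Delta$-space is equiconsistent with a measurable cardinal.
The pseudocompact case lies between these two and has remained open.
A. Leiderman and V. V. Tkachuk \cite{LT} proved that a pseudocompact $\Delta$-space is scattered if it has countable tightness,
and has a dense set of isolated points if it has the Souslin property.
The authors of \cite{JMSS} asked whether a crowded pseudocompact $\Delta$-space exists.
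They conjectured that ZFC proves every crowded pseudocompact space to be $\omega$-resolvable, which would give a negative answer.

Even the $2$-resolvability of crowded pseudocompact spaces is an old problem, due to W. W. Comfort and S. Garc\'{\i}a-Ferreira \cite{CG}; see also \cite{Pavlov}, \cite{Lipin}.
Positive answers were obtained by J. van Mill \cite{vM} for spaces with the Souslin property, and by Y. F. Ortiz-Castillo and A. H. Tomita \cite{OT} for cellularity at most $\cont$.
The strongest result known to us is that of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}.
It gives $\cont$-resolvability if the cellularity is less than $\cont^{+\omega}$,
and for all crowded pseudocompact spaces under a coloring principle whose failure would require large cardinals.

In Section \ref{resolvability} we prove the conjecture of \cite{JMSS} in a stronger form:
every crowded dense $G_\delta$-subspace of a regular feebly compact space is $\omega$-resolvable (Theorem \ref{Theor:resolvable}).
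We get fewer dense sets than \cite{JSS}, but we need neither a cardinal restriction nor an extra axiom.

Section \ref{applications} contains our main result about $C_p(X)$.
Theorem \ref{Theor:main} says that \emph{if $X$ is a dense $G_\delta$-subspace of a pseudocompact space and $C_p(X)$ is distinguished, then the isolated points are dense in $X$.}
Applied to closed subspaces, it gives Theorem \ref{Theor:KL2} and its countably compact analogue.

One would like to conclude that all pseudocompact $\Delta$-spaces are scattered.
In Section \ref{example} we show that the failure of this statement is equiconsistent with a measurable cardinal (Theorem \ref{Theor:equi}).
So, if measurable cardinals are consistent, the conclusion of Theorem \ref{Theor:main} cannot be improved to scatteredness in ZFC.
Some remaining questions are listed in Section \ref{problems}.

\section{Resolvability Theorem}\label{resolvability}

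We use the following terminology; standard facts of topology and set theory can be found in \cite{Engelking} and \cite{Jech}.
\begin{enumerate}
\item[\rm (a)] A space is \emph{crowded} if it is nonempty and has no isolated points. It is \emph{$\kappa$-resolvable} if it contains $\kappa$ pairwise disjoint dense sets.
\item[\rm (b)] A \emph{cluster point} of a sequence of sets $(W_n)$ is a point each neighbourhood of which meets $W_n$ for infinitely many $n$.
\item[\rm (c)] A space is \emph{feebly compact} if every sequence of nonempty open sets has a cluster point. For Tychonoff spaces this is the same as pseudocompactness.
\item[\rm (d)] $\kcal$ denotes the class of all dense $G_\delta$-subspaces of regular feebly compact spaces.
\end{enumerate}
Thus $\kcal$ contains all pseudocompact spaces and all \v{C}ech-complete spaces.
Clearly $\kcal$ is closed under taking dense $G_\delta$-subspaces.
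It is also closed under taking open subspaces, because the closure of an open subset of a feebly compact space is feebly compact.

\begin{theorem}\label{Theor:resolvable}
Every crowded space $X\in\kcal$ is $\omega$-resolvable. In particular, every crowded pseudocompact space is $\omega$-resolvable.
\end{theorem}

The proof occupies the rest of this section.
As in \cite{JSS}, we color the cluster points of sequences of open sets that branch off a decreasing sequence.
In place of the coloring principle assumed there, we distinguish three cases according to the distributivity of the algebra of regular open sets.

For each $X\in\kcal$ under consideration, fix a regular feebly compact space $\widetilde X$ in which $X$ is dense, and open sets $\Omega_n\subset\widetilde X$ with $X=\bigcap_n\Omega_n$.
An open set $V\subset X$ is \emph{$n$-small} if its closure in $\widetilde X$ lies in $\Omega_n$. For each $n$, the $n$-small sets form a base of $X$.
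A bar always denotes closure in $X$.
A sequence $(V_n)_{n\in\omega}$ of nonempty open subsets of $X$ is \emph{controlled} if, for every $n$, the set $V_n$ is $n$-small and $\overline{V_{n+1}}\subset V_n$.

\begin{lemma}\label{lem:cluster}
Let $X\in\kcal$, let $(V_n)$ be controlled, and let $L\subset\omega$ be infinite.
If $W_n\subset V_n$, $n\in L$, are nonempty open sets, then $(W_n)_{n\in L}$ has a cluster point in $\bigcap_{n\in\omega} V_n$.
In particular $\bigcap_n V_n\neq\emptyset$, and $X$ is a Baire space.
\end{lemma}
\begin{proof}
Write $W_n=W_n'\cap X$ with $W_n'$ open in $\widetilde X$, and let $z\in\widetilde X$ be a cluster point of $(W_n')_{n\in L}$.
Since $X$ is dense, $z$ is a cluster point of $(W_n)_{n\in L}$. So $z$ lies in the closure in $\widetilde X$ of every $V_n$.
Hence $z\in\bigcap_n\Omega_n=X$ and $z\in\bigcap_n\overline{V_{n+1}}\subset\bigcap_n V_n$.
Finally, given dense open sets $D_n$, every nonempty open set contains a controlled sequence with $V_n\subset D_n$.
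\end{proof}

We say that a set $V$ \emph{decides} a set $O$ if $V\subset O$ or $V\cap O=\emptyset$.

\begin{lemma}\label{lem:reduction}
If Theorem \ref{Theor:resolvable} fails, then there are a nonempty $X\in\kcal$, an infinite cardinal $\theta$ and regular open sets $O_\alpha\subset X$, $\alpha<\theta$, such that{\rm:}
\begin{enumerate}
\item[{\rm (R1)}] no nonempty open subset of $X$ is $\omega$-resolvable;
\item[{\rm (R2)}] every meager subset of $X$ is nowhere dense;
\item[{\rm (R3)}] given fewer than $\theta$ regular open sets, every nonempty open set has a nonempty open subset which decides all of them;
\item[{\rm (R4)}] no nonempty open set decides all the sets $O_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a counterexample. The union of a maximal disjoint family of $\omega$-resolvable open sets is $\omega$-resolvable, so it is not dense.
Passing to the complement of its closure, we may assume (R1). Note that (R1) is inherited by open subspaces and by dense subspaces.

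We claim that there are a meager set $E$ and a nonempty open set $U$ such that every meager subset of $U\setminus E$ is nowhere dense.
Suppose not, and let $E$ be any meager set.
Take a maximal disjoint family of nonempty open sets each of which has a dense meager subset missing $E$.
This family has dense union, and the union of the chosen subsets is a dense meager set disjoint from $E$.
By recursion we obtain infinitely many disjoint dense meager sets, contrary to (R1).
This proves the claim, and we may take $E$ to be an $F_\sigma$-set.
By Lemma \ref{lem:cluster}, $U\setminus E$ is a dense $G_\delta$-subset of $U$.
So it is a crowded member of $\kcal$ satisfying (R1) and (R2), and we replace $X$ by it.

As $X$ is crowded and Hausdorff, no nonempty open set decides all regular open sets.
Let $\theta$ be the least size of a family of regular open sets for which some nonempty open set $U$ has no nonempty open subset deciding the whole family.
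Clearly $\theta$ is infinite. The subspace $U$, with the traces of this family, satisfies (R1)--(R4).
\end{proof}

From now on $X$, $\theta$ and $O_\alpha$ are as in Lemma \ref{lem:reduction}, and we seek a contradiction.
An open set $V$ \emph{splits} $\alpha<\theta$ if it does not decide $O_\alpha$.
Since $O_\alpha$ is regular open, in that case both $V\cap O_\alpha$ and $V\setminus\overline{O_\alpha}$ are nonempty.
For $a\subset\theta$, we say that $V$ \emph{decides $a$} if it splits no member of $a$. Here an ordinal is identified with the set of smaller ordinals.
For $x\in X$ let $g_x\in\{0,1\}^\theta$ be the characteristic function of $\{\alpha:x\in O_\alpha\}$.
Thus $V$ decides $a$ if and only if $g_x\res a$ is the same for all $x\in V$.

We shall use twice the following observation. Let $\nu$ be a regular uncountable cardinal.
Given finitely many parameters, call $\delta<\nu$ \emph{suitable} if $\cf\delta=\omega$ and $\delta=M\cap\nu$ for some elementary submodel $M$ of a large $H(\chi)$ containing the parameters.
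All ordinals of cofinality $\omega$ in some closed unbounded subset of $\nu$ are suitable.
Moreover, $\{\delta<\nu:\cf\delta=\omega\}$ contains pairwise disjoint stationary sets $S_k$, $k\in\omega$. Consequently:
\begin{enumerate}
\item[$(\ast)$] Let $\rho$ be an ordinal-valued function on a space $U$. Suppose that for each nonempty open $V\subset U$ the image $\rho(V)$ contains all suitable $\delta<\nu$, for some choice of parameters.
Then $U$ is $\omega$-resolvable, because the sets $\rho^{-1}(S_k)$ are dense.
\end{enumerate}

\begin{proposition}\label{prop:cof}
The cofinality of $\theta$ is $\omega$.
\end{proposition}
\begin{proof}
Suppose that $\nu=\cf\theta>\omega$, and let $(\theta_i)_{i<\nu}$ be an increasing sequence of ordinals cofinal in $\theta$.
Let $\rho(x)$ be the least $i<\nu$ such that no neighbourhood of $x$ decides $\theta_i$, and put $\rho(x)=\nu$ if there is no such $i$.

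Fix a nonempty open set $V$ and a suitable $\delta=M\cap\nu$, where $M$ contains $V$ and the structure fixed so far. Let $i_n$ increase to $\delta$.
We construct a controlled sequence of sets $V_n\in M$, starting with any nonempty $0$-small $V_0\subset V$ in $M$.
Given $V_n$, by (R4) and elementarity $V_n$ splits some $\beta_n\in M$. Note that $\beta_n<\theta_\delta$. Put $W_n=V_n\setminus\overline{O_{\beta_n}}$.
By (R3), there is a nonempty $(n+1)$-small set $V_{n+1}\in M$ which decides $\theta_{i_n}$ and whose closure lies in $V_n\cap O_{\beta_n}$.

Let $z\in\bigcap_n V_n$ be a cluster point of $(W_n)$. The neighbourhoods $V_{n+1}$ of $z$ show that $\rho(z)\geq\delta$.
Every neighbourhood of $z$ meets some $W_n$, and then it splits $\beta_n$, since $z\in O_{\beta_n}$. So it does not decide $\theta_\delta$.
Thus $\rho(z)=\delta$, and $X$ is $\omega$-resolvable by $(\ast)$. This contradicts (R1).
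\end{proof}

Fix cardinals $2\leq\theta_0<\theta_1<\dots$ with supremum $\theta$; they are finite if $\theta=\omega$.

\begin{proposition}\label{prop:limit}
There is a cardinal $\mu<\theta$ with $2^\mu\geq\theta$. In particular, $\theta>\omega$.
\end{proposition}
\begin{proof}
Suppose that $2^\mu<\theta$ for all $\mu<\theta$. Then $\prod_n\theta_n=\theta^{\aleph_0}=2^\theta$.
For a nonempty open $V$, let $T_m(V)$ be the set of all $t\in\{0,1\}^{\theta_m}$ such that $g_x\res\theta_m=t$ on some nonempty open subset of $V$.
By (R3), the union of these open subsets is dense in $V$, and $|T_m(V)|$ is nondecreasing in $m$.

We claim that $\sup_m|T_m(V)|=\theta$. Otherwise $|T_m(V)|\leq\mu$ for some $\mu<\theta$ and all $m$.
For $\alpha<\theta_m$, the regular open subset $O_\alpha\cap V$ of $V$ is determined by $\{t\in T_m(V):t(\alpha)=1\}$.
So the families $\{O_\alpha\cap V:\alpha<\theta_m\}$ have size at most $2^\mu$. As they increase with $m$, so does their union.
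Since $2^\mu<\theta$, condition (R3) now contradicts (R4).

Fix a nonempty open $V$. For $\sigma\in\prod_{i<n}\theta_i$ we define a nonempty $n$-small set $V_\sigma\subset V$; the set $V_\emptyset$ is arbitrary.
Given $V_\sigma$, take $m>n$ and distinct $t_{\sigma^\frown i}\in T_m(V_\sigma)$, $i<\theta_n$.
Choose nonempty $(n+1)$-small sets $V_{\sigma^\frown i}$, with closures in $V_\sigma$, such that $g_x\res\theta_m=t_{\sigma^\frown i}$ for $x\in V_{\sigma^\frown i}$.
For $b\in\prod_n\theta_n$ the sequence $(V_{b\res n})_n$ is controlled. So its intersection contains a point $z$, and $g_z=\bigcup_{n\geq1}t_{b\res n}$. Therefore
\[
C_V=\Big\{\bigcup_{n\geq1}t_{b\res n}: b\in\prod_n\theta_n\Big\}
\]
is a subset of $\{g_x:x\in V\}$ of size $2^\theta$.

The set $C_V$ is determined by the family $(t_\sigma)$, so there are at most $(2^{<\theta})^\theta=2^\theta$ distinct sets $C_V$.
Following Bernstein's construction, list them in type at most $2^\theta$, and from each one select in turn an infinite sequence of distinct points not selected before.
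This yields disjoint sets $B_k\subset\{0,1\}^\theta$, $k\in\omega$, each of which meets every $C_V$.
The sets $\{x:g_x\in B_k\}$ are disjoint and dense, contrary to (R1).
\end{proof}

Fix an infinite $\mu<\theta$ with $2^\mu\geq\theta$. This remaining case needs most of the work.

\begin{Claim}\label{cl:add}
The union of at most $\cont$ nowhere dense subsets of $X$ is nowhere dense.
\end{Claim}
\begin{proof}
Otherwise there are disjoint nowhere dense sets $N_r$, $r\in\{0,1\}^\omega$, whose union is dense in a nonempty open set $U$.
For $t\in\{0,1\}^{<\omega}$ put $E_t=\bigcup\{N_r:t\subset r\}$.
Since $\theta>\omega$, some nonempty open $V\subset U$ decides all the sets $\Int\overline{E_t}$.
Consider the tree $T=\{t:V\subset\Int\overline{E_t}\}$. For $t\notin T$ the set $E_t\cap V$ is nowhere dense.

If $T$ has infinitely many infinite branches, then it contains an infinite antichain.
The corresponding sets $E_t\cap V$ are disjoint and dense in $V$, contrary to (R1).
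Otherwise $V\cap\bigcup_rN_r$ is covered by finitely many sets $N_r$ together with the sets $E_t\cap V$, $t\notin T$.
So it is meager and dense in $V$, contrary to (R2).
\end{proof}

Using (R3), choose by recursion disjoint families $\acal_n$ of nonempty open sets, each with dense union, with the following properties:
every member of $\acal_n$ is $n$-small and decides $\theta_n$, and the closure of every member of $\acal_{n+1}$ lies in a member of $\acal_n$.
By (R2), the interior $H$ of $\bigcap_n\bigcup\acal_n$ is dense.
For $y\in H$ let $A_n(y)$ be the member of $\acal_n$ containing $y$. The sequence $(A_n(y))_n$ is controlled.

Let $F=(F_n)_{n\in\omega}$ be a sequence of subsets of $\theta$.
An open set $V$ \emph{predicts} $F$ if, for all but finitely many $n$, every set $V\cap A$ with $A\in\acal_n$ decides $F_n$.
Denote by $P(F)$ the union of all open sets which predict $F$.

\begin{Claim}\label{cl:predict}
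Let $V$ be open, $y\in V\cap H$ and $\overline V\subset P(F)$. Then $V\cap A_n(y)$ decides $F_n$ for all but finitely many $n$.
\end{Claim}
\begin{proof}
Otherwise, for every $n$ in an infinite set $L$, the set $V\cap A_n(y)$ splits some $\beta_n\in F_n$.
Choose a nonempty open $W_n\subset V\cap A_n(y)$ such that $g_x(\beta_n)\neq g_y(\beta_n)$ for all $x\in W_n$.
Let $z\in\bigcap_nA_n(y)$ be a cluster point of $(W_n)_{n\in L}$. Since $A_n(y)$ decides $\theta_n$ for every $n$, we have $g_z=g_y$.
As $z\in\overline V$, some open neighbourhood $O$ of $z$ predicts $F$.
But $O$ meets $W_n$ for infinitely many $n\in L$, and for these $n$ the set $O\cap A_n(y)$ splits $\beta_n$. This is a contradiction.
\end{proof}

\begin{Claim}\label{cl:large}
$\theta>\cont$.
\end{Claim}
\begin{proof}
Suppose that $\theta\leq\cont$. Then there are only $\cont$ sequences $F$ of one-point subsets of $\theta$.
For each of them $P(F)$ is dense by (R3), since an open set deciding the countable set $\bigcup_nF_n$ predicts $F$.
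By Claim \ref{cl:add}, there is a nonempty open $V\subset H$ whose closure lies in all these sets $P(F)$.
Take $y\in V$. By (R4), each $V\cap A_n(y)$ splits some $\beta_n$. The sequence $F=(\{\beta_n\})_n$ contradicts Claim \ref{cl:predict}.
\end{proof}

Let $\theta^\omega$ denote the set of functions from $\omega$ to $\theta$. We regard $f\in\theta^\omega$ as the sequence of sets $f(n)\subset\theta$.
We write $f\leq^*f'$ (or $f<^*f'$) if the inequality holds at all but finitely many $n$. For a nonempty open $V$ put
\[
I(V)=\{f\in\theta^\omega: V\subset\overline{P(f)}\}.
\]
This set contains the zero function, and it grows as $V$ shrinks.
If $f\leq^*f'$, then $P(f')\subset P(f)$; so $I(V)$ is downward closed under $\leq^*$.
Also, $f\in I(V)$ implies $f+1\in I(V)$.
Indeed, if $O$ predicts $f$, then each open subset of $O$ which decides the countable set $\{f(n):n\in\omega\}$ predicts $f+1$, and (R3) applies.

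\begin{Claim}\label{cl:bound}
Let $V$ be a nonempty open set and let $\fcal\subset\theta^\omega$. Assume that either
\begin{enumerate}
\item[{\rm (i)}] $V\subset P(f)$ for all $f\in\fcal$, or
\item[{\rm (ii)}] $\fcal\subset I(V)$ and $|\fcal|\leq\cont$.
\end{enumerate}
Then there are a nonempty open $V'\subset V$ and $s\in I(V')$ such that $f\leq^*s$ for all $f\in\fcal$.
\end{Claim}
\begin{proof}
By Claim \ref{cl:add}, case (ii) reduces to case (i) after shrinking $V$. Assume (i), and take a nonempty open $V_1\subset H$ with $\overline{V_1}\subset V$.
For $y\in V_1$ let $s_y(n)$ be the least ordinal split by $V_1\cap A_n(y)$.
Claim \ref{cl:predict} shows that $f\leq^*s_y$ for all $f\in\fcal$ and $y\in V_1$.

For each $n$ the function $y\mapsto s_y(n)$ is locally constant on $V_1$. Fix an injection $j:\theta\to\{0,1\}^\mu$. The sets
\[
\{y\in V_1:j(s_y(n))(\xi)=1\},\qquad n\in\omega,\ \xi<\mu,
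\]
are clopen in $V_1$, so they are traces of regular open subsets of $X$.
By (R3), some nonempty open $V'\subset V_1$ decides all of them. Hence $s_y$ has the same value $s$ for all $y\in V'$.
If $A\in\acal_n$ contains a point $y\in V'$, then $V'\cap A\subset V_1\cap A_n(y)$, and therefore $V'\cap A$ decides $s(n)$.
So $V'$ predicts $s$, and $s\in I(V')$.
\end{proof}

The next claim is a ZFC statement, but it is convenient to prove it by forcing.
The middle part of the proof is the standard construction of an exact upper bound from pcf theory \cite{Shelah_card}.

\begin{Claim}\label{cl:stable}
There is a nonempty open set $U$ such that $I(V)=I(U)$ for every nonempty open $V\subset U$.
\end{Claim}
\begin{proof}
Force with the nonempty open subsets of $X$, ordered by inclusion. Let $G$ be generic, and put $I_G=\bigcup_{V\in G}I(V)$.
If $f\notin I(V)$, then the condition $V\setminus\overline{P(f)}$ forces $f\notin I_G$.
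Hence $V$ forces $f\in I_G$ if and only if $f\in I(V)$.

By (R3), no new subset of a cardinal less than $\theta$ is added.
Since $\cont<\theta\leq2^\mu$, a function from $\cont$ to $\theta+1$ is coded by a subset of $\cont\times\mu$, so no such function is added either.
Thus $\cont$ and $\theta^\omega$ are unchanged, and each subset of $\theta^\omega$ of size at most $\cont$ in the extension belongs to the ground model.
If $\fcal\subset I_G$ is such a set, then some $V\in G$ forces $\fcal\subset I_G$, which means that $\fcal\subset I(V)$.
By Claim \ref{cl:bound}(ii) and genericity, $\fcal$ has a $\leq^*$-upper bound in $I_G$.

Work in the extension. Take an elementary submodel $M$ of a large $H(\chi)$ such that $|M|=\cont$, $M$ is closed under countable sequences, and $I_G,\theta\in M$.
Let $s\in I_G$ be a $\leq^*$-upper bound of $I_G\cap M$, and put
\[
e(n)=\min\{\alpha\in M\cap(\theta+1):\alpha\geq s(n)\}.
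\]
Then $e\in M$. Let $f\in\theta^\omega\cap M$. If $f\in I_G$, then $f+1\in I_G\cap M$, so $f<^*s\leq e$.
Conversely, suppose that $f<^*e$. All values of $f$ lie in $M$, so $f<^*s$, and hence $f\in I_G$.
By elementarity,
\[
I_G=\{f\in\theta^\omega:f<^*e\}.
\]
As $e$ belongs to the ground model, so does $I_G$.
Therefore some condition $U$ forces $I_G=I$ for a fixed set $I$ of the ground model.
By the first paragraph, $I(V)=I$ for all nonempty open $V\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theor:resolvable}]
Let $U$ be as in Claim \ref{cl:stable}, and put $I=I(U)$.
By Claim \ref{cl:bound}(ii), every countable subset of $I$ has a $\leq^*$-upper bound in $I$. Also, $s\in I$ implies $s+1\in I$.
So if we choose a $<^*$-increasing transfinite sequence in $I$ for as long as possible, the result has no $\leq^*$-upper bound in $I$, and its length has uncountable cofinality.
Passing to a cofinal subsequence, we obtain a regular uncountable cardinal $\nu$ and a $<^*$-increasing sequence $(f_\xi)_{\xi<\nu}$ in $I$ which is unbounded in $I$.

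The open sets $P(f_\xi)\cap U$ are dense in $U$ and decrease with $\xi$.
By Claim \ref{cl:bound}(i) and the choice of $U$, no nonempty open subset of $U$ predicts all the functions $f_\xi$.
For $x\in U$ let $\rho(x)$ be the least $\xi$ with $x\notin P(f_\xi)$, and put $\rho(x)=\nu$ if there is no such $\xi$.

Fix a nonempty open $V\subset U$ and a suitable $\delta=M\cap\nu$, where $M$ contains $V$ and the structure fixed so far. Let $\xi_k$ increase to $\delta$.
We construct a controlled sequence of sets $V_k\in M$, starting with any nonempty $0$-small $V_0\subset V$ in $M$.
Given $V_k$, by elementarity there is $\gamma<\delta$ such that $V_k$ does not predict $f_\gamma$.
Since $f_\gamma<^*f_\delta$, we can choose $n_k\geq k$ such that $f_\gamma(n_k)<f_\delta(n_k)$ and, for some $B_k\in\acal_{n_k}$, the set $V_k\cap B_k$ splits some $\beta_k<f_\gamma(n_k)$.
By elementarity we may take $B_k,\beta_k\in M$. Put
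\[
W_k=(V_k\cap B_k)\setminus\overline{O_{\beta_k}},
\]
and choose a nonempty $(k+1)$-small set $V_{k+1}\in M$ with
\[
\overline{V_{k+1}}\subset V_k\cap B_k\cap O_{\beta_k}\cap P(f_{\xi_k}).
\]

Let $z\in\bigcap_kV_k$ be a cluster point of $(W_k)$. Then $z\in P(f_{\xi_k})$ for all $k$, so $\rho(z)\geq\delta$.
Let $O$ be any open neighbourhood of $z$. For infinitely many $k$, the set $O\cap B_k$ contains both the point $z\in O_{\beta_k}$ and a point of $W_k$.
For these $k$ it splits $\beta_k$, so it does not decide $f_\delta(n_k)$. Hence $O$ does not predict $f_\delta$.
Thus $z\notin P(f_\delta)$ and $\rho(z)=\delta$.
By $(\ast)$, the set $U$ is $\omega$-resolvable. This contradicts (R1) and completes the proof.
\end{proof}

\section{Applications to pseudocompact spaces $X\in\Delta$}\label{applications}

A nonempty $\omega$-resolvable Baire space is never a $\Delta$-space; this is the idea behind the proof of Theorem \ref{Theor:KL2} in \cite{KL} (see also \cite{LS}).
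Combining it with Theorem \ref{Theor:resolvable}, we obtain our main result.

\begin{theorem}\label{Theor:main}
Let $X$ be a dense $G_\delta$-subspace of a pseudocompact space or, more generally, a Tychonoff space in $\kcal$.
If $C_p(X)$ is distinguished, then the set of isolated points of $X$ is dense.
\end{theorem}
\begin{proof}
Otherwise $X$ has a crowded open subspace $U$. Since $U\in\kcal$, Theorem \ref{Theor:resolvable} gives disjoint dense subsets $X_n$, $n\in\omega$, of $U$.
By Theorem \ref{Theor:KL1}, they have a point-finite open expansion $\{U_n:n\in\omega\}$ in $X$.
Each $U_n\cap U$ is dense and open in the Baire space $U$. So some point belongs to all the sets $U_n$, a contradiction.
\end{proof}

The first consequence answers the question from \cite{JMSS}, and it removes the Souslin property from the result of \cite{LT} quoted in Section \ref{intro}.

\begin{corollary}\label{cor:pseudo}
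Every pseudocompact $\Delta$-space has a dense set of isolated points.
In particular, if $X$ is an infinite pseudocompact space which is connected or homogeneous, then $C_p(X)$ is not distinguished.
\end{corollary}

Next we get a common generalization of Theorem \ref{Theor:KL2} and of its countably compact version from \cite{KL2}.

\begin{corollary}\label{cor:Gdelta}
Let $X$ be a $G_\delta$-subspace of a countably compact space. If $C_p(X)$ is distinguished, then $X$ is scattered.
\end{corollary}
\begin{proof}
A nonempty closed set $F\subset X$ is a dense $G_\delta$-subset of its closure in the countably compact space, so $F\in\kcal$.
Since $F\in\Delta$, it has an isolated point by Theorem \ref{Theor:main}.
\end{proof}

Closed subspaces of pseudocompact spaces need not belong to $\kcal$, so this argument does not extend to them.
Still, we have the following fact, which extends the theorem of \cite{LT} that countable subspaces of pseudocompact $\Delta$-spaces are scattered.

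\begin{proposition}\label{prop:Baire}
If $X\in\kcal$ is a $\Delta$-space, then every subspace of $X$ is a Baire space.
\end{proposition}
\begin{proof}
Otherwise some nonempty $Y\subset X$ is meager in itself.
Then there is a decreasing sequence of dense subsets $D_n$ of $Y$ with empty intersection.
Take open sets $U_n\supset D_n$ in $X$ with $\bigcap_nU_n=\emptyset$.
We construct a controlled sequence of sets $V_n\subset U_n$, each of which meets $Y$.
Let $V_0\subset U_0$ be a $0$-small neighbourhood of a point of $D_0$.
If $V_n$ meets $Y$, then it contains a point of $D_{n+1}$; let $V_{n+1}$ be an $(n+1)$-small neighbourhood of this point with closure in $V_n\cap U_{n+1}$.
Now Lemma \ref{lem:cluster} gives $\bigcap_nU_n\neq\emptyset$, a contradiction.
\end{proof}

\section{Non-scattered pseudocompact spaces $X\in\Delta$}\label{example}

We first prove an embedding theorem in ZFC, and then find a crowded space to which it applies.

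\begin{theorem}\label{Theor:embedding}
Let $\Gamma$ be an infinite set and let $Y\subset\{0,1\}^\Gamma$.
Assume that every countable disjoint family of subsets of $Y$ has a point-finite open expansion in the whole cube $\{0,1\}^\Gamma$.
Then $Y$ embeds as a closed subspace in a zero-dimensional pseudocompact $\Delta$-space.
\end{theorem}
\begin{proof}
Identify the points of $\{0,1\}^\Gamma$ with the subsets of $\Gamma$. For $n\geq1$ put
\[
K_n=\{(a,n):a\subset\Gamma,\ |a|\leq n\},\qquad D_n=\{(a,n):a\subset\Gamma,\ |a|=n\}.
\]
With the topology inherited from the cube, $K_n$ is compact, and $D_n$ is a dense set of isolated points of $K_n$.
Let $Z_0$ be the topological sum of the spaces $K_n$, let $D=\bigcup_nD_n$, and put $\pi(a,n)=a$.

Call an infinite set $A\subset D$ \emph{admissible} if it has at most one point in each $D_n$ and the sequence $(\pi(d))_{d\in A}$ converges in the cube. Denote the limit by $\pi(A)$.
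Let $\acal$ be a maximal almost disjoint family of admissible sets, and put $Z=Z_0\cup\acal$.
We declare $Z_0$ open in $Z$. The basic neighbourhoods of $A\in\acal$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite.
Then $Z$ is Hausdorff and has a base of compact open sets, $D$ is dense in $Z$, and $\pi:Z\to\{0,1\}^\Gamma$ is continuous.

\emph{Step 1: $Z$ is pseudocompact.}
It suffices to show that every infinite $B\subset D$ has an accumulation point in $Z$. This is clear if some $B\cap D_n$ is infinite.
Otherwise $B$ has an infinite subset $B'$ with at most one point in each $D_n$.
The set $\pi(B')$ lies in the compact metrizable space of all subsets of some countable subset of $\Gamma$.
So $B'$ has an admissible subset. By maximality, $B\cap A$ is infinite for some $A\in\acal$, and $A$ is an accumulation point of $B$.

\emph{Step 2: $Z\in\Delta$.}
Let $\{X_k:k\in\omega\}$ be a disjoint family of subsets of $Z$. Define $U_k$ as the union of the open sets
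\[
\{(b,n)\in K_n:a\subset b\}\ \text{ for } (a,n)\in X_k\cap Z_0,\qquad
\{A\}\cup\Big(A\setminus\bigcup_{n\leq k}D_n\Big)\ \text{ for } A\in X_k\cap\acal.
\]
A point of $\acal$ belongs to at most one $U_k$.
A point $(b,n)$ belongs to only finitely many sets of the first kind, because $b$ is finite, and it belongs to a set of the second kind only if $k<n$.
So $\{U_k:k\in\omega\}$ is a point-finite open expansion.

\emph{Step 3: attaching $Y$.}
Let $Z\cup\{\infty\}$ be the one-point compactification of $Z$. Consider the following subspace of $(Z\cup\{\infty\})\times\{0,1\}^\Gamma$:
\[
X=Z'\cup(\{\infty\}\times Y),\qquad\text{where }Z'=\{(z,\pi(z)):z\in Z\}.
\]
It is Tychonoff and zero-dimensional. The set $Z'$ is open in $X$ and homeomorphic to $Z$, and its complement is homeomorphic to $Y$.

Let $C\subset Z$ be compact and let $O$ be a nonempty open subset of the cube.
The set $C$ is covered by finitely many sets $K_n$ and finitely many sets $\{A\}\cup A$.
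So for all large $n$ the set $C\cap D_n$ is finite, while $O$ contains infinitely many $n$-element subsets of $\Gamma$.
Hence there is $d\in D\setminus C$ with $\pi(d)\in O$. This shows that $Z'$ is dense in $X$, and so $X$ is pseudocompact by Step 1.

Finally, let $\{X_k:k\in\omega\}$ be a disjoint family of subsets of $X$.
By Step 2, the sets $X_k\cap Z'$ have a point-finite open expansion in the open subspace $Z'$.
The sets $\{y\in Y:(\infty,y)\in X_k\}$ have a point-finite open expansion in the cube.
Its preimage under the projection $X\to\{0,1\}^\Gamma$ is a point-finite open expansion of the sets $X_k\setminus Z'$.
Taking unions and applying Theorem \ref{Theor:KL1}, we conclude that $X\in\Delta$.
\end{proof}

The space in the next proposition is essentially the crowded Baire space of Ivanyos and Sz\'ekely \cite{IS}, which modifies a construction of S. Shelah \cite{Shelah_Borel}.
We need the additional fact that expansions can be found in the whole cube, so we give a complete proof.

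\begin{proposition}\label{prop:Cohen}
Let $\kappa$ be a measurable cardinal. After adding $\kappa$ Cohen reals, there are an infinite set $\Gamma$ and a dense subspace $Y$ of $\{0,1\}^\Gamma$
such that every countable disjoint family of subsets of $Y$ has a point-finite open expansion in $\{0,1\}^\Gamma$.
\end{proposition}
\begin{proof}
In the ground model fix a $\kappa$-complete free ultrafilter $\ucal$ on $\kappa$.
Let $\Gamma\subset\kappa^\kappa$ contain exactly one function from each equivalence class modulo $\ucal$ which contains no constant function.
Then $|\Gamma|=2^\kappa$, because $|[\kappa]^{<\kappa}|=\kappa$ and the functions $\alpha\mapsto S\cap\alpha$, $S\subset\kappa$, are pairwise eventually different.

Force with finite partial functions from $\kappa$ to $\{0,1\}$, and let $c:\kappa\to\{0,1\}$ be the generic function. Cardinals and the value of $2^\kappa$ are preserved.
In the extension, let $\ncal$ be the ideal of all subsets of $\kappa$ which are disjoint from some member of $\ucal$.
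It contains all finite sets. It is a $\sigma$-ideal, since the forcing is ccc and $\ucal$ is countably complete in the ground model.
Below $s$ ranges over finite partial functions from $\Gamma$ to $\{0,1\}$, and $[s]$ is the basic clopen subset of the cube determined by $s$. Put
\[
E'_s=\{\alpha<\kappa:c(f(\alpha))=s(f)\text{ for all }f\in\dom s\}.
\]
We verify two properties:
\begin{enumerate}
\item[{\rm (a)}] $E'_s\notin\ncal$ for every $s$;
\item[{\rm (b)}] if $S\subset\kappa$ and $S\notin\ncal$, then $E'_s\setminus S\in\ncal$ for some $s$.
\end{enumerate}

For (a), let $p$ be a condition and let $R\in\ucal$. There is $\alpha\in R$ such that the ordinals $f(\alpha)$, $f\in\dom s$, are distinct and lie outside $\dom p$.
So some extension of $p$ forces $\alpha\in E'_s$. By genericity, $E'_s$ meets $R$.

For (b), let $p$ force that $\dot S\subset\kappa$ and $\dot S\notin\ncal$.
Let $R$ be the set of all $\alpha$ for which some condition $p_\alpha\supset p$ forces $\alpha\in\dot S$. Since $p$ forces $\dot S\subset R$, we have $R\in\ucal$.
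Shrinking $R$ within $\ucal$, we may assume that
\[
p_\alpha=\{(h_i(\alpha),\varepsilon_i):i<m\}\qquad(\alpha\in R),
\]
where $m$ and $\varepsilon_i$ do not depend on $\alpha$ and the ordinals $h_i(\alpha)$, $i<m$, are distinct.
We may also assume that each $h_i$ either is constant on $R$, or agrees on $R$ with some $f_i\in\Gamma$ and takes no value in $\dom p$.
Let $q\supset p$ be the condition formed by the pairs of the first kind, and let $s$ consist of the pairs $(f_i,\varepsilon_i)$ for the remaining $i$.
If $q\subset c$ and $\alpha\in R\cap E'_s$, then $p_\alpha\subset c$. So $q$ forces $R\cap E'_s\subset\dot S$, and (b) follows by genericity.

In the extension, list all pairs $(N,N')$ with $N'\subset N\in\ncal$ as $(N_f,N'_f)$, $f\in\Gamma$. For $\alpha<\kappa$ define $y_\alpha\in\{0,1\}^\Gamma$ by
\[
y_\alpha(f)=\begin{cases}c(f(\alpha))&\text{if }\alpha\notin N_f,\\ 1&\text{if }\alpha\in N'_f,\\ 0&\text{if }\alpha\in N_f\setminus N'_f.\end{cases}
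\]
The points $y_\alpha$ are distinct, because $\ncal$ contains all two-element sets.
The set $E_s=\{\alpha:y_\alpha\in[s]\}$ differs from $E'_s$ by a member of $\ncal$, so (a) and (b) hold for the sets $E_s$ too.
By (a), the set $Y=\{y_\alpha:\alpha<\kappa\}$ is dense in the cube.

Let $S_n$, $n\in\omega$, be disjoint subsets of $\kappa$, and put
\[
Q_n=\bigcup\{[s]:E_s\setminus S_n\in\ncal\}.
\]
These open sets are pairwise disjoint. Indeed, if $Q_n\cap Q_m\neq\emptyset$ with $n\neq m$, then for some $s$ both $E_s\setminus S_n$ and $E_s\setminus S_m$ belong to $\ncal$, contrary to (a).
Next, the set $L_n=\{\alpha\in S_n:y_\alpha\notin Q_n\}$ belongs to $\ncal$.
Otherwise (b) gives $s$ with $E_s\setminus L_n\in\ncal$. Then $[s]\subset Q_n$, so $E_s\cap L_n=\emptyset$ and $E_s\in\ncal$, again contrary to (a).

Hence $N=\bigcup_nL_n\in\ncal$. Choose $f_n\in\Gamma$ with $(N_{f_n},N'_{f_n})=(N,L_n)$. The clopen sets
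\[
C_n=\{y\in\{0,1\}^\Gamma:y(f_n)=1\text{ and }y(f_m)=0\text{ for all }m<n\}
\]
are pairwise disjoint, and $y_\alpha\in C_n$ for $\alpha\in L_n$.
Therefore $\{Q_n\cup C_n:n\in\omega\}$ is an open expansion of the sets $\{y_\alpha:\alpha\in S_n\}$, and every point of the cube lies in at most two of its members.
\end{proof}

\begin{theorem}\label{Theor:equi}
The following statements are equiconsistent over ZFC{\rm:}
\begin{enumerate}
\item[{\rm (1)}] There is a measurable cardinal.
\item[{\rm (2)}] There is a non-scattered pseudocompact space $X$ such that $C_p(X)$ is distinguished.
\item[{\rm (3)}] There is a non-scattered Tychonoff space $X\in\kcal$ such that $C_p(X)$ is distinguished.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The space $Y$ of Proposition \ref{prop:Cohen} is dense in an infinite Cantor cube, so it is crowded.
By Theorems \ref{Theor:embedding} and \ref{Theor:KL1}, statement (2) holds in the Cohen extension. Obviously (2) implies (3).

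Assume (3), and let $Y$ be a crowded subspace of $X$. Then $Y\in\Delta$, and $Y$ is a Baire space by Proposition \ref{prop:Baire}.
By \cite[Corollary 3.2]{JMSS}, the existence of a crowded Baire $T_1$ $\Delta$-space implies that there is an inner model with a measurable cardinal.
\end{proof}

\section{Open problems}\label{problems}

Crowded regular countably compact spaces are $\omega_1$-resolvable by a theorem of E. G. Pytkeev \cite{Pytkeev}, and \cite{JSS} gives $\cont$-resolvability of crowded pseudocompact spaces under an additional hypothesis.
Our argument gives only countably many dense sets, because (R2) and Claim \ref{cl:add} were derived from the failure of $\omega$-resolvability.

\begin{problem}
Is every crowded pseudocompact space $\omega_1$-resolvable, or even $\cont$-resolvable, in ZFC?
\end{problem}

In the model used for Theorem \ref{Theor:equi} the continuum is very large, and the space obtained there has uncountably many isolated points.

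\begin{problem}
Is it consistent with the Continuum Hypothesis that a non-scattered pseudocompact $\Delta$-space exists?
\end{problem}

\begin{problem}
Is every separable pseudocompact $\Delta$-space scattered?
\end{problem}

\end{document}
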